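\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}
\title[Sharp instability criteria]{Sharp instability criteria for steady states of wave and heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a steady state of $\d_t^2u+a\d_tu+Lu=f(x,u)$, where $f$ is convex in $u$. Karageorgis and Strauss showed
that an unstable positive eigenfunction makes $\phi$ nonlinearly unstable, with blow up if $f\ge C|u|^p$. We remove the
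eigenfunction hypothesis in every dimension: for symmetric $L$, any negative spectrum forces all positive perturbations
to grow at the full linear rate or blow up. We also replace the power bound by the Keller--Osserman condition, which is
optimal. The proof averages the solution in time to obtain a parabolic supersolution. Finally, we prove that the
linearly stable positive radial steady states of $\d_t^2u-\Delta u=|u|^p$ are asymptotically stable under smooth
localized perturbations, including at the Joseph--Lundgren exponent.
\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a uniformly elliptic second-order operator on $\R^n$ whose coefficients are real and bounded along with all
their derivatives, and let $a\in\R$. We study the hyperbolic problem
\begin{equation}\label{heq}
\d_t^2u+a\d_tu+Lu=f(x,u),\qquad u(0)=\phi+\psi_0,\quad \d_tu(0)=\psi_1,
\end{equation}
and the parabolic problem
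\begin{equation}\label{peq}
\d_tu+Lu=f(x,u),\qquad u(0)=\phi+\psi_0,
\end{equation}
near a steady state $\phi$. Our standing assumptions are that
\begin{itemize}
\item[(H1)] $\phi$ is a $\mathcal C^2$ solution of $L\phi=f(x,\phi)$, with $f(x,\phi)$ and $f_u(x,\phi)$ bounded;
\item[(H2)] $f$ and $f_u$ are continuous, and $f(x,s)$ is convex in $s$.
\end{itemize}
We write $\LL=L-f_u(x,\phi)$ for the linearized operator. Given $\sigma>0$, we denote by $\la$ the positive root of
$\la^2+a\la=\sigma^2$. Note that $\la+a>0$.

Karageorgis and Strauss \cite{KS} proved that $\phi$ is unstable under the hypothesis that
\begin{itemize}
\item[(E)] $\LL^*\chi=-\sigma^2\chi$ for some $\sigma>0$ and some $0\le\chi\in L^1\cap L^2$, $\chi\ne0$.
\end{itemize}
They showed that a finite-energy perturbation with
\begin{equation}\label{half}
(\la+a)\int\chi\psi_0\,dx+\int\chi\psi_1\,dx>0
\end{equation}
grows exponentially or blows up, and that it blows up if $f(x,s)\ge C_0|s|^p$ for all $(x,s)$, where $C_0>0$ and $p>1$.
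Pankavich and Radu \cite{PR} extended this to time-dependent coefficients and to other operators and domains. They kept
both the eigenfunction and the power bound. We know of no stronger general result.

Both hypotheses are restrictive. Condition (E) fails for constant and periodic steady states and for line solitons, whose
unstable spectrum is essential. The power bound fails for every increasing nonlinearity, including $e^u$. We replace the
two hypotheses by the following.
\begin{itemize}
\item[(H3)] The principal Dirichlet eigenvalue of $\LL$ is negative on some ball. In this case $-\sigma^2$ denotes the
infimum of these eigenvalues over all balls.
\item[(H4)] We have $|\phi(x)|\le Ce^{C|x|}$ and $f(x,s)\ge g(s)$, where $g:\R\to\R$ is convex, positive for large
$s>0$, and
\begin{equation}\label{KO}
\int^\infty\frac{ds}{\sqrt{s\,g(s)}}<\infty\ \text{ for \eqref{heq}},\qquad
\int^\infty\frac{ds}{g(s)}<\infty\ \text{ for \eqref{peq}}.
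\end{equation}
\end{itemize}
If $L$ is symmetric, then (H3) says exactly that $\LL$ has some negative spectrum, and $-\sigma^2$ is the bottom of the
spectrum. The power bound and (H1) force $\phi$ to be bounded, so they imply (H4). The conditions \eqref{KO} are those of
Keller--Osserman and of Osgood. They are familiar from blow up theorems for large data \cite{Gl,Kap,Kel}.

Our main result is Theorem \ref{wave}. Under (H3), it applies to every nonzero perturbation with
\begin{equation}\label{cone}
\psi_0\ge0,\qquad \ka\psi_0+\psi_1\ge0\quad\text{for some constant }\ka<\la+a,
\end{equation}
and in particular to $\psi_0,\psi_1\ge0$. If $L$ is symmetric and the solution is global, then its distance from $\phi$
is at least $e^{(\la-o(1))t}$ at \emph{all} large times. If (H4) holds, then the solution blows up, whether or not $L$ is
symmetric. When an eigenfunction does exist, (H4) also gives blow up in the half-space \eqref{half}, and on its
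boundary away from the origin if $f$ is strictly convex. This contains the blow up theorem of \cite{KS}.

The proofs in \cite{KS,PR} follow Kaplan \cite{Kap} and test the equation against $\chi$. A Dirichlet eigenfunction
cannot take the place of $\chi$, because it leaves a boundary term with the sign of $u-\phi$, and \eqref{heq} does not
preserve that sign in general. Instead, we average in time. When $a=0$, the average is
\[
U(x,\tau)=\frac1{\sqrt{\pi\tau}}\int_0^\infty e^{-t^2/4\tau}u(x,t)\,dt .
\]
For linear equations, this is the classical transmutation from waves to heat \cite{Kan}. We observe that convexity makes
$U$ a \emph{supersolution} of a parabolic problem, to which the maximum principle applies. We have not seen this
nonlinear use of the formula elsewhere.

Abstract results such as that of Shatah and Strauss \cite{SS} also allow essential spectrum. They show that some
perturbation leaves a small neighborhood of $\phi$, but not what happens afterwards. Much finer descriptions of the flow
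are known near special ground states; see \cite{KNS}, for instance. These rely on variational structure that we do not
assume.

The main results are proved in Section \ref{main}. Section \ref{pot} applies them to steady states that need not decay.
In Section \ref{growth}, we obtain blow up for the Liouville equation and show that \eqref{KO} is optimal. Section
\ref{LE} concerns the positive radial steady states of $\d_t^2u-\Delta u=|u|^p$. By \cite{KS}, these are unstable below the
Joseph--Lundgren exponent $p_c$ and linearly stable for $p\ge p_c$. Nonlinear stability was known for the heat equation
\cite{GNW} and was left open for the wave equation in \cite[Remark 5.7]{KS}. Theorem \ref{stab} proves it for every
$p\ge p_c$.

\section{The main results}\label{main}
Let $\br x=(1+|x|^2)^{1/2}$ and $\br{v_1,v_2}=\int v_1v_2\,dx$. Put $\rho=c_Me^{-M\br x}$, with $\int\rho=1$, and
$X=L^1(\rho\,dx)$. We write
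\[
w=u-\phi,\qquad N=f(x,u)-f(x,\phi)-f_u(x,\phi)w .
\]
Then $N\ge0$ by (H2), and \eqref{heq} reads $\d_t^2w+a\d_tw+\LL w=N$.

A \emph{solution} on $[0,T)$ is a distributional solution such that $f(x,u)$ is locally integrable and
$w\in\mathcal C^1([0,T);X)$ for some $M$. For \eqref{peq}, we only ask that $w\in\mathcal C([0,T);X)$. This includes the
finite-energy and bounded perturbations of \cite{KS}. We may always increase $M$. Under (H4), we do so to have
$\phi\in X$.

We use some standard facts about the semigroup $P_\tau=e^{-\tau\LL}$. Its kernel lies between $e^{-C\tau}$ and
$e^{C\tau}$ times that of $e^{-\tau L}$, so by \cite[Chapters 1 and 2]{Fr},
\begin{equation}\label{gauss}
0<P_\tau(x,y)\le C\tau^{-n/2}e^{C\tau-c|x-y|^2/\tau}.
\end{equation}
Duhamel's formula holds for any $W\in\mathcal C([0,\tau_1];X)$ with $(\d_\tau+\LL)W\in L^1(0,\tau_1;X)$. To see this,
test against the adjoint flow of $L$ and treat $f_u(x,\phi)$ as a bounded perturbation. If (H3) holds,
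$0<\sigma_1<\sigma$ and $0\le\psi\in X$ is nonzero, then
\begin{equation}\label{loc}
P_\tau\psi(x)\ge ce^{\sigma_1^2\tau}\qquad\text{for }|x|\le1,\ \tau\ge1.
\end{equation}
Indeed, $P_1\psi$ lies above a positive multiple of the principal Dirichlet eigenfunction of any given ball. One takes
the ball large and applies the comparison principle.

We shall test the equation against two weights $\omega$. The first is $\omega=\rho$. The second is $\omega=\chi$,
normalized by $\int\chi=1$. It is used only when (E) holds and $w\in\mathcal C^1([0,T);L^2)$ or, for \eqref{peq}, $w$ is
bounded on compact time intervals. In both cases $|\LL^*\omega|\le B\omega$ for some $B$. Test against $\omega$ times a
cutoff that increases to $1$. The commutator terms tend to zero, because $|\nabla\rho|\le M\rho$, while
$\nabla\chi\in L^1\cap L^2$ by interior elliptic estimates. Since $N\ge0$, monotone convergence shows that
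$\br{N,\omega}\in L^1_{\rm loc}[0,T)$ and that $G=\br{w,\omega}$ satisfies
\begin{equation}\label{G}
G''+aG'=\br{N,\omega}-\br{w,\LL^*\omega}.
\end{equation}
For \eqref{peq}, the left side is $G'$.

\begin{theorem}[Hyperbolic equation]\label{wave}
Assume (H1)--(H2). Let $u$ be a solution of \eqref{heq} on $[0,T)$ with $(\psi_0,\psi_1)\ne(0,0)$. Consider two cases.
\begin{itemize}
\item[(I)] Conditions (H3) and \eqref{cone} hold.
\item[(II)] Conditions (E) and \eqref{half} hold, $\chi\phi\in L^1$ and $w\in\mathcal C^1([0,T);L^2)$. If $f$ is
strictly convex in $s$, equality is allowed in \eqref{half}.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(a)] In case (I), if $L$ is symmetric, $T=\infty$ and $w\in\mathcal C^1([0,\infty);L^2)$, then
\[
\liminf_{t\to\infty}\frac1t\log\bigl(\|w(t)\|_{L^2}+\|\d_tw(t)\|_{L^2}\bigr)\ge\la .
\]
\item[(b)] In either case, (H4) implies that $T<\infty$.
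\end{itemize}
\end{theorem}

\begin{proof}
We begin with case (I), where we may assume that $\ka\ge0$.

\emph{Step 1: the time average.} For $\tau>0$ and $t\ge0$, set
\begin{equation}\label{kdef}
h(\tau,t)=\frac{t}{\sqrt{4\pi\tau^3}}\,e^{-(t-a\tau)^2/4\tau},\qquad
k(\tau,t)=\int_0^\infty e^{(\ka-a)y}\,h(\tau,t+y)\,dy .
\end{equation}
Direct differentiation gives $h_\tau=h_{tt}-ah_t$ and hence
\[
k>0,\qquad k_\tau=k_{tt}-ak_t,\qquad ak-k_t=h+\ka k,\qquad h(\tau,0)=0.
\]
The estimates we need for $k$ are in Lemma \ref{kernel} below. For $0<b<T$, let
\[
W(\tau)=\int_0^bk(\tau,t)\,w(t)\,dt .
\]
By Lemma \ref{kernel}(i), $W$ is continuous on $[0,\infty)$ with values in $X$, and $W(0)=\psi_0$. Integrate the identity
\[
k_\tau w-k\,(w_{tt}+aw_t)=\d_t\bigl[(k_t-ak)w-kw_t\bigr]
\]
over $0<t<b$, after pairing with a test function of $x$. This gives
\begin{equation}\label{W}
(\d_\tau+\LL)W=k(\tau,0)(\ka\psi_0+\psi_1)+\int_0^bk(\tau,t)N(t)\,dt-R_b(\tau),
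\end{equation}
where $R_b(\tau)=(h+\ka k)(\tau,b)\,w(b)+k(\tau,b)\,w_t(b)$. By Duhamel's formula,
\begin{equation}\label{duh}
W(\tau)+\int_0^\tau P_{\tau-\theta}R_b(\theta)\,d\theta
=v(\tau)+\int_0^\tau\!\!\int_0^bk(\theta,t)\,P_{\tau-\theta}N(t)\,dt\,d\theta,
\end{equation}
where
\[
v(\tau)=P_\tau\psi_0+\int_0^\tau k(\theta,0)\,P_{\tau-\theta}(\ka\psi_0+\psi_1)\,d\theta .
\]
By \eqref{cone}, we have $v\ge0$, $v(1)\ne0$ and $v(\tau)\ge P_{\tau-1}v(1)$. So \eqref{loc} gives, for each
$0<\sigma_1<\sigma$,
\begin{equation}\label{vlow}
v(x,\tau)\ge ce^{\sigma_1^2\tau}\qquad\text{for }|x|\le1,\ \tau\ge2.
\end{equation}
Since $\ka<\la+a$, we can fix $s_0$ with $\max(0,\ka-a)<s_0<\la$. Then $z_0=s_0(s_0+a)$ lies in $(0,\sigma^2)$, and Lemma
\ref{kernel}(iii) gives
\begin{equation}\label{mass}
\int_0^\infty k(\tau,t)\,dt\le Ce^{z_0\tau}\qquad\text{for }\tau\ge1.
\end{equation}

\emph{Step 2: part (b) in case (I).} Suppose that $T=\infty$. By Lemma \ref{apriori} below, there are $C,\Lambda>0$ with
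\begin{equation}\label{ap}
\br{w(t),\rho}\le C,\qquad\int_0^\infty e^{-\Lambda t}\br{N+|w|,\rho}\,dt<\infty .
\end{equation}
For $\zeta\in\mathcal C_c^\infty$, the function $y=\br{w,\zeta}$ then satisfies $e^{-\Lambda t}(y''+ay')\in L^1$. Thus $y$
and $y'$ grow at most exponentially. As $h$ and $k$ have Gaussian decay in $t$, it follows that $R_b\to0$ in distributions
when $b\to\infty$. By \eqref{ap} and Lemma \ref{kernel}(i), the identities \eqref{W} and \eqref{duh} therefore hold with
$b=\infty$ and $R_\infty=0$. In particular $W\ge v$, so for $\tau\ge2$,
\[
ce^{\sigma_1^2\tau}\le\br{W(\tau),\rho}=\int_0^\infty k(\tau,t)\br{w(t),\rho}\,dt\le Ce^{z_0\tau}.
\]
This is a contradiction once $\sigma_1^2>z_0$.

\emph{Step 3: part (a).} Here we keep $b$ finite and extract a lower bound for $R_b$ from \eqref{duh}. The semigroup is
now self-adjoint on $L^2$, with norm $e^{\sigma^2\tau}$. By ellipticity, we may take $M$ so large that
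$\LL\rho\le-\sigma^2\rho$ for $|x|\ge1$. Put $z_1=(z_0+\sigma^2)/2$ and let $z_1\le\sigma_1^2<\sigma^2$. Then
\begin{equation}\label{Prho}
P_\tau\rho\ge ce^{\sigma_1^2\tau}\rho\qquad\text{on }\R^n,\ \tau\ge0.
\end{equation}
For $|x|\le1$, this follows from \eqref{loc}. For $|x|\ge1$, the right side is a subsolution, and the maximum principle
applies.

Let $\eta=P_1\rho$, so that $c\rho\le\eta\le C\rho$, and set
\[
D(b)=\|w(b)\|_{L^2}+\|w_t(b)\|_{L^2},\qquad J(b)=\int_0^b\br{N,\rho}\,dt .
\]
Pair \eqref{duh} with $\eta$, taking $b\ge1$ and $\tau\ge b+1$. In the double integral, keep only $b\le\theta\le b+1$. By
\eqref{vlow}, \eqref{Prho} and Lemma \ref{kernel}(iv), the right side is at least
$ce^{\sigma_1^2\tau}(1+e^{-C_1b}J(b))$. On the left side, \eqref{mass} and Lemma \ref{rough} below give
\[
\br{W(\tau),\eta}\le Ce^{z_0\tau+C_1b}(1+J(b)).
\]
Lemma \ref{kernel}(ii) with $s=\la$ gives
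\[
\int_0^\tau|\br{R_b(\theta),P_{\tau-\theta}\eta}|\,d\theta
\le CD(b)\int_0^\infty(h+k)(\theta,b)\,e^{\sigma^2(\tau-\theta)}\,d\theta\le Ce^{\sigma^2\tau-\la b}D(b).
\]
Altogether,
\[
ce^{\sigma_1^2\tau}\bigl(1+e^{-C_1b}J(b)\bigr)\le Ce^{z_0\tau+C_1b}(1+J(b))+Ce^{\sigma^2\tau-\la b}D(b),
\]
where $c$ depends on $\sigma_1$ but $C_1$ does not. Fix $A\ge2$ with $(z_1-z_0)A>2C_1$ and take $\tau=Ab$. For all large
$b$, the first term on the right is at most half of the left side, whatever the size of $J(b)$. Hence
\[
D(b)\ge c\exp\bigl\{[\la-A(\sigma^2-\sigma_1^2)]\,b\bigr\}.
\]
Since $A$ is independent of $\sigma_1$, part (a) follows on letting $\sigma_1\uparrow\sigma$.

\emph{Step 4: part (b) in case (II).} Suppose that $T=\infty$. As in \cite{KS}, let $G=\br{w,\chi}$ and
$Z=G'+(\la+a)G$. Then $Z'-\la Z=\br{N,\chi}\ge0$ by \eqref{G}. If \eqref{half} is strict, then $Z(0)>0$. In the equality
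case, $Z(0)=0$ and $N\not\equiv0$ by strict convexity, while $\chi>0$ by the strong maximum principle. Either way, $Z$ is
positive at some time. It follows that $Z\to\infty$ and $G\to\infty$, contrary to Lemma \ref{apriori}.
\end{proof}

\begin{rem}
The constants in part (a) are optimal. If $f$ is linear in $u$ and $\LL$ has a ground state $\chi$, then
$w=e^{\la t}\chi$ attains the rate $\la$. The decaying solution $w=e^{-(\la+a)t}\chi$ shows that $\ka=\la+a$ cannot be
allowed.
\end{rem}

The proof also yields a comparison principle that needs no spectral assumption.

\begin{cor}\label{transfer}
Assume (H1), (H2) and (H4), and let $u$ be a global solution of \eqref{heq}. Define $k$ by \eqref{kdef} with $\ka=0$ and
let $U(\tau)=\int_0^\infty k(\tau,t)u(t)\,dt$. Then $U\in\mathcal C([0,\infty);X)$, the function $\br{U(\tau),\rho}$ is
bounded above, and
\[
\d_\tau U+LU\ge f(x,U)+k(\tau,0)\psi_1,\qquad U(0)=u(0),
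\]
with both sides of the inequality in $L^1_{\rm loc}([0,\infty);X)$.
\end{cor}

\begin{proof}
The derivation of \eqref{ap}, and of \eqref{W} with $b=\infty$, used neither (H3) nor \eqref{cone}. By Lemma
\ref{kernel}(ii), $k(\tau,t)\,dt$ is a probability measure. Hence $U=\phi+W$, and Jensen's inequality gives
\[
\int_0^\infty kN\,dt\ge f(x,U)-f(x,\phi)-f_u(x,\phi)W\ge0 .\qedhere
\]
\end{proof}

We next record the parabolic counterpart. For non-negative perturbations, it is close to known consequences of
positivity; see \cite{Kap,LSZ}.

\begin{theorem}[Parabolic equation]\label{heat}
Assume (H1)--(H2) and let $u$ be a solution of \eqref{peq} on $[0,T)$.
\begin{itemize}
\item[(a)] Suppose that (H3) holds and that $\psi_0\ge0$ is nonzero. For each $0<\sigma_1<\sigma$, we then have
$w\ge ce^{\sigma_1^2t}$ for $|x|\le1$ and $1\le t<T$. If (H4) holds, then $T<\infty$.
\item[(b)] Suppose that (E) and (H4) hold, $\chi\phi\in L^1$, $\br{\psi_0,\chi}>0$, and $w$ is bounded on compact time
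intervals. Then $T<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
In (a), Duhamel's formula gives $w(t)\ge P_t\psi_0\ge0$, and we use \eqref{loc}. In (b), \eqref{G} gives
$\br{w,\chi}\ge e^{\sigma^2t}\br{\psi_0,\chi}$. Under (H4), either bound contradicts Lemma \ref{apriori} if $T=\infty$.
\end{proof}

It remains to prove the three lemmas.

\begin{lemma}\label{kernel}
Let $\ka\ge0$ and $s>s_*=\max(0,\ka-a)$. The kernels \eqref{kdef} have these properties.
\begin{itemize}
\item[(i)] For bounded $\tau$, we have $k\le C\tau^{-1/2}e^{-t^2/8\tau}$. Also $\int_0^\infty k\,dt\to1$ as $\tau\to0$.
\item[(ii)] We have
\[
\int_0^\infty e^{-s(s+a)\tau}h\,d\tau=e^{-st},\qquad
\int_0^\infty e^{-s(s+a)\tau}k\,d\tau=\frac{e^{-st}}{s+a-\ka}.
\]
If $\ka=0$, then $\int_0^\infty k\,dt=1$ for all $\tau$.
\item[(iii)] For $\tau\ge1$, we have $\int_0^\infty k\,dt\le C_se^{s(s+a)\tau}$.
\item[(iv)] For $\tau\ge1$ and $0\le t\le\tau$, we have $k\ge ce^{-C\tau}$.
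\end{itemize}
\end{lemma}

\begin{proof}
The bound in (i) follows from $k\le C\int_t^\infty y\tau^{-3/2}e^{Cy-y^2/4\tau}dy$. By Fubini's theorem,
\[
\int_0^\infty k\,dt=\int_0^\infty h(\tau,y)\int_0^ye^{(\ka-a)y'}dy'\,dy .
\]
Rescaling $y$ by $\sqrt\tau$ gives the limit in (i). Since $y^2e^{s_*y}\le C_se^{sy}$ for $y\ge0$, the same formula gives,
for $\tau\ge1$,
\[
\int_0^\infty k\,dt\le\frac{C_s}{\sqrt{4\pi\tau}}\int_\R e^{sy-(y-a\tau)^2/4\tau}dy=C_se^{s(s+a)\tau}.
\]
For (ii), use the classical formula $\int_0^\infty t(4\pi\tau^3)^{-1/2}e^{-t^2/4\tau-\beta^2\tau}d\tau=e^{-\beta t}$ with
$\beta=s+a/2>0$. If $\ka=0$, it shows that the Laplace transform of $\int k\,dt$ at $z=s(s+a)$ is $1/z$. For (iv), keep
only $1\le y\le2$ in \eqref{kdef}.
\end{proof}

\begin{lemma}\label{apriori}
Assume (H1), (H2), (H4) and $T=\infty$. Let $\omega$ be one of the weights in \eqref{G}, with $\omega\phi\in L^1$. Then
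$G=\br{w,\omega}$ is bounded above. For \eqref{heq}, there is also $\Lambda>0$ such that
$e^{-\Lambda t}\br{N+|w|,\omega}\in L^1(0,\infty)$.
\end{lemma}

\begin{proof}
By convexity and \eqref{KO}, $g(s)/s\to\infty$ as $s\to\infty$. Choose $s_1>0$ beyond which $g$ increases. Let
$\gamma(s)=\frac14(g(s)-g(s_1))$ for $s\ge s_1$ and $\gamma(s)=0$ otherwise. Then $\gamma$ is convex, non-decreasing and
satisfies \eqref{KO}. With $z=B+1$, we have
\[
\tfrac12N\ge\gamma(u)+2z\,u_+-C(1+|\phi|).
\]
Where $u\le s_1$, this holds because $N\ge0$. Where $u\ge s_1$, it holds because $N\ge g(u)-C(1+|\phi|+u)$ and $g$ is
superlinear. Since $2u_+\ge w+|w|-2|\phi|$, we deduce that
\[
N-B|w|\ge zw+\gamma(u)+\tfrac12N+|w|-C(1+|\phi|).
\]
Integrate against $\omega$ and apply Jensen's inequality to $\gamma$. If $K$ is a large constant, then \eqref{G} shows
that $y=G-K$ satisfies
\begin{equation}\label{ode}
y''+ay'\ge zy+\gamma(y)+E,\qquad E=\br{\tfrac12N+|w|,\omega}\ge0.
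\end{equation}
For \eqref{peq}, the left side is $y'$, so \eqref{KO} forces $y\le0$ and we are done.

For \eqref{heq}, let $\Lambda>0$ solve $\Lambda(\Lambda+a)=z$ and put $Z=y'+(\Lambda+a)y$. Then $Z'-\Lambda Z\ge E$.
Suppose that $Z$ is positive at some time. Then $Z\to\infty$ and $y\to\infty$, so $y$ and $y'$ are both positive at some
time. They remain positive because $(e^{at}y')'\ge ze^{at}y$. From then on, $Q=y'+|a|y$ satisfies $Q'\ge\gamma(y)$ and
$(Q^2)'\ge2\gamma(y)y'$. Thus
\[
(y'+|a|y)^2\ge2\Gamma(y)-C,\qquad\Gamma(y)=\int_0^y\gamma(s)\,ds\ge\frac y2\,\gamma\Bigl(\frac y2\Bigr).
\]
Since $\Gamma(y)/y^2\to\infty$, we eventually have $y'\ge\sqrt{\Gamma(y)}$. By \eqref{KO}, this is impossible on an
unbounded interval.

Hence $Z\le0$ at all times. This gives $y(t)\le y(0)e^{-(\Lambda+a)t}$ and
$\int_0^\infty e^{-\Lambda t}E\,dt\le-Z(0)$.
\end{proof}

\begin{lemma}\label{rough}
Let $L$ be symmetric, let $u$ solve \eqref{heq} with $w\in\mathcal C^1([0,T);L^2)$, and let $\eta=P_1\rho$. Then
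\[
|\br{w(t),\eta}|\le Ce^{Ct}\Bigl(1+\int_0^t\br{N,\rho}\,dt'\Bigr).
\]
\end{lemma}

\begin{proof}
Let $y$ solve $y_{tt}+ay_t+\LL y=0$ with $y(0)=0$ and $y_t(0)=\rho$. The energy estimate on backward cones gives
\[
\|(y,y_t)(t)\|_{L^2(B(x,1))}\le Ce^{Ct}\|\rho\|_{L^2(B(x,1+Ct))}\le Ce^{C't}\rho(x).
\]
The function $Y=P_1y$ solves the same equation with data $(0,\eta)$, and it is smooth in $t$ with values in $H^2$.
Summing the last bound over unit balls against \eqref{gauss}, we get $|Y|+|Y_t|\le Ce^{Ct}\rho$. After mollification and
cutoff in $x$, we may therefore test the equation for $w(t')$ against $Y(t-t')$. The result is
\[
\br{w(t),\eta}=\br{\psi_1+a\psi_0,Y(t)}+\br{\psi_0,Y_t(t)}+\int_0^t\br{N(t'),Y(t-t')}\,dt',
\]
and the lemma follows.
\end{proof}

\section{Power nonlinearity with positive mass}\label{pot}
In \cite[Section 3]{KS}, the steady state must lie in $H^1$ and vanish at infinity. When the linear part is strictly
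positive, boundedness is enough.

\begin{theorem}\label{nodecay}
Let $p>1$. Let $V$ be bounded and continuous, with $-\Delta+V\ge m^2>0$ as an operator. Let $\phi\ge0$ be any bounded,
nonzero $\mathcal C^2$ solution of $-\Delta\phi+V\phi=\phi^p$. Then (H3) holds with $\sigma^2\ge(p-1)m^2$. For every
$a\in\R$, each nonzero perturbation satisfying \eqref{cone} leads to blow up for
\[
\d_t^2u+a\d_tu-\Delta u+Vu=|u|^p .
\]
\end{theorem}

\begin{proof}
Take $L=-\Delta$ and $f(x,s)=|s|^p-V(x)s$. Then (H1), (H2) and (H4) hold, with $g(s)=\frac12|s|^p-C$. Let
$\zeta=e^{-\e\br x}$. Since $\nabla\phi$ is bounded, we may multiply the equation by $\phi\zeta^2$ to get
\[
\int|\nabla(\phi\zeta)|^2+V\phi^2\zeta^2=\int\phi^{p+1}\zeta^2+\int\phi^2|\nabla\zeta|^2 .
\]
As $|\nabla\zeta|\le\e\zeta$, this gives $\int\phi^{p+1}\zeta^2\ge(m^2-\e^2)\int\phi^2\zeta^2$. Hence
\begin{align*}
\br{\LL(\phi\zeta),\phi\zeta}&=\int\phi^2|\nabla\zeta|^2-(p-1)\int\phi^{p+1}\zeta^2\\
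&\le\bigl[p\e^2-(p-1)m^2\bigr]\int\phi^2\zeta^2 .
\end{align*}
Let $\e\to0$ and apply Theorem \ref{wave}(b).
\end{proof}

\begin{rem}
Suppose that $V$ and $\phi$ are invariant under a nonzero translation. A non-negative $L^2$ eigenfunction of $\LL$ would
be its ground state. That state is unique, so it would be invariant too, which is impossible in $L^2$. Thus (E) fails, and
\cite{KS,PR} do not apply.
\end{rem}

\section{Exponential and slowly growing nonlinearities}\label{growth}
For the Liouville equation, \cite[Theorem 4.2]{KS} leaves two alternatives, exponential growth and blow up. The second
one always occurs.

\begin{theorem}
Let $\phi$ be a $\mathcal C^2$ solution of $-\Delta\phi=e^\phi$ in $\R^2$ with $e^\phi\in L^1$, and let $a\in\R$. Every
nonzero finite-energy perturbation for which the left side of \eqref{half} is non-negative leads to blow up for
$\d_t^2u+a\d_tu-\Delta u=e^u$. Every bounded perturbation with $\br{\psi_0,\chi}>0$ leads to blow up for
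$\d_tu-\Delta u=e^u$.
\end{theorem}

\begin{proof}
By \cite{CL}, $e^\phi=32\beta^2(4+\beta^2|x-x_0|^2)^{-2}$ for some $\beta>0$ and $x_0$. So $e^\phi$ is bounded and
$|\phi|$ grows logarithmically. The proof of \cite[Theorem 4.2]{KS} shows that (E) holds with an exponentially decaying
$\chi$. Now apply Theorems \ref{wave}(b) and \ref{heat}(b) with $g(s)=e^s$.
\end{proof}

Next, we show that \eqref{KO} is the exact dividing line. Global existence for logarithmic nonlinearities goes back to
Cazenave and Haraux \cite{CH}.

\begin{theorem}\label{sharp}
Let $f=f(u)$ be $\mathcal C^1$, convex, and either even or non-decreasing. Let $\phi$ be a bounded steady state
satisfying (H3).
\begin{itemize}
\item[(a)] If $\int^\infty ds/f_+(s)<\infty$, then every nonzero $\psi_0\ge0$ leads to blow up for \eqref{peq}.
Otherwise, every bounded continuous $\psi_0$ gives a global solution.
\item[(b)] Suppose that $|f'(s)|\le C(1+|s|)^r$, where $r\ge0$ and $(n-2)r<2$. If
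$\int^\infty ds/\sqrt{sf_+(s)}<\infty$, then every nonzero perturbation satisfying \eqref{cone} leads to blow up for
\eqref{heq}. Otherwise, every $(\psi_0,\psi_1)\in H^1\times L^2$ gives a global solution.
\end{itemize}
\end{theorem}

\begin{proof}
The blow up statements follow from Section \ref{main} with $g=f$. For the converses, let $F=f(\phi+w)-f(\phi)$ and
$\mu(s)^2=1+f'(s+\|\phi\|_\infty)$ for $s\ge0$. Then $\mu\ge1$ is non-decreasing and $|F|\le\mu(|w|)^2|w|$. By convexity,
either $\mu$ is bounded or $\mu(s)^2\le f(4s)/s$ for large $s$. So divergence of the integral gives
$\int^\infty ds/(s\mu^2)=\infty$ in (a) and $\int^\infty ds/(s\mu)=\infty$ in (b). In (a), comparison with
$y'=C\mu(y)^2y$ then bounds $|w|$ on finite time intervals.

In (b), the map $w\mapsto F$ is locally Lipschitz from $H^1$ to $L^2$, so it suffices to bound the energy norm. Let $L_0$
be the principal part of $L$ in divergence form. For $\Omega\ge1$, put
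\[
e_\Omega^2=\|w_t\|_{L^2}^2+\br{L_0w,w}+\Omega^2\|w\|_{L^2}^2,\qquad\text{so that}\quad e_1\le e_\Omega\le\Omega e_1 .
\]
Choose $\delta>0$ with $(n-2)(r+\delta)\le2$ and let $m=(1+r+\delta)/\delta$. Suppose that $e_1\le R$, where $R\ge1$, and
take $\Omega=\mu(R^m)$. Where $|w|>R^m$, we have $|F|\le CR^{-m\delta}|w|^{1+r+\delta}$. Sobolev's inequality thus gives
$\|F\|_{L^2}\le\Omega^2\|w\|_{L^2}+C$, and the energy identity gives
\[
e_\Omega'\le C\Omega(1+e_\Omega).
\]

Suppose that $e_1$ is unbounded on a finite interval. For large $j$, let $t_j$ be the first time at which $e_1$ equals
$R_j=\exp(2^j)$, and let $\Omega_j=\mu(R_{j+1}^m)$. Then
\[
R_j^2=R_{j+1}\le2\Omega_jR_j\exp\bigl(C\Omega_j(t_{j+1}-t_j)\bigr).
\]
Hence $t_{j+1}-t_j\ge c\,2^j/\Omega_j$ whenever $2\Omega_j\le R_j^{1/2}$. The series $\sum2^j/\Omega_j$ diverges because
$\int^\infty ds/(s\mu)$ does, and its terms with $2\Omega_j>R_j^{1/2}$ have a finite sum. Therefore $t_j\to\infty$, a
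contradiction.
\end{proof}

For example, take $L=-\Delta+1$, $f(s)=|s|\log^\beta(1+|s|)$ with $\beta\ge1$, and $\phi\equiv e-1$. In every dimension,
positive perturbations blow up exactly when $\beta>2$ for \eqref{heq}, and exactly when $\beta>1$ for \eqref{peq}.

\section{Supercritical power nonlinearity}\label{LE}
Let $\phi$ be a positive radial $\mathcal C^2$ solution of $-\Delta\phi=\phi^p$, and consider
\begin{equation}\label{pw}
\d_t^2u+a\d_tu-\Delta u=|u|^p .
\end{equation}
For $n\ge11$, the Joseph--Lundgren exponent is
\[
p_c=\frac{n^2-8n+4+8\sqrt{n-1}}{(n-2)(n-10)}>\frac{n+2}{n-2}.
\]
Write $\al=\frac2{p-1}$, $\nu=\frac{n-2}2$, $r=|x|$ and $q=p\phi^{p-1}$, so that $\LL=-\Delta-q$. For $p\ge p_c$, we
recall from \cite[Theorem 5.2, Lemma 5.4 and the proof of Theorem 5.6]{KS} that
\begin{equation}\label{facts}
\lim_{r\to\infty}r^2q=(\al+2)(2\nu-\al)\in(0,\nu^2],\qquad\LL\ge0 .
\end{equation}

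Let $D^j$ stand for any product of $j$ of the vector fields $\d_t$, $\d_i$ and $x_i\d_l-x_l\d_i$. Sums over $j$ include
all such products, and $\d_t$ is omitted for functions of $x$ alone.

\begin{theorem}\label{stab}
Let $n\ge11$, $p\ge p_c$ and $a\ge0$. If
\[
\delta=\sum_{j\le2n+3}\|\br x^2D^j(\psi_0,\psi_1)\|_{L^2}
\]
is small enough, then \eqref{pw} has a global classical solution with data $(\phi+\psi_0,\psi_1)$. It satisfies
\[
|u-\phi|\le C\delta\br x^{-2}\phi,\qquad
\lim_{t\to\infty}\,\sup_x\,\br x^2\Bigl|\frac{u(x,t)}{\phi(x)}-1\Bigr|=0 .
\]
\end{theorem}

The proof combines a weighted space-time estimate with the decay supplied by rotations, as in Keel, Smith and Sogge
\cite{KSS}. The perturbation decays faster in $x$ than $\phi$ does, so $u$ stays positive. The limited smoothness of
$|u|^p$ at zero then plays no role, and the theorem also holds for $|u|^{p-1}u$.

\begin{proof}
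Put $d=\nu-\al>0$. The inequality $(\al+2)(2\nu-\al)\le\nu^2$ reads $d^2-2d-2\nu\ge0$, so
\begin{equation}\label{gap}
d\ge1+\sqrt{n-1}>4 .
\end{equation}
By \eqref{facts}, $\phi$ is comparable to $\br x^{-\al}$. Interior elliptic estimates and radial symmetry then give
$|D^j\phi|\le C\phi$ and $|D^jq|\le C\br x^{-2}$. Define
\[
\|w\|_\pm=\sum_{j\le2n+2}\|\br x^{\pm2}D^jw\|_{L^2(\R^n\times(0,\infty))}.
\]
Apply Sobolev's inequality on the sets $[r,r+1]\times S^{n-1}\times[t,t+1]$ for $r\ge1$, and on
$B(0,1)\times[t,t+1]$. This gives $|D^jw|\le C\br x^{2-(n-1)/2}\|w\|_-$ for $j\le n+1$. Since
$\al+2-\frac{n-1}2=\frac32-d<-2$ by \eqref{gap}, we obtain
\begin{equation}\label{sob}
|D^jw|\le C\br x^{-2}\phi\,\|w\|_-\qquad\text{for }j\le n+1 .
\end{equation}

Let $\|w_1\|_-,\|w_2\|_-\le\e$, with $\e$ so small that $|w_i|\le\phi/2$. Then
\[
N(w_1)-N(w_2)=q\,(w_1-w_2)K,\qquad
K=\int_0^1\Bigl[\Bigl(1+\frac{\theta w_1+(1-\theta)w_2}\phi\Bigr)^{p-1}-1\Bigr]d\theta .
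\]
When at most $2n+2$ derivatives fall on a product, at most one factor receives more than $n+1$ of them. So the chain rule
and \eqref{sob} give
\begin{align*}
|D^jK|&\le C\e\br x^{-2}&&\text{for }j\le n+1,\\
|D^jK|&\le C\phi^{-1}\sum_{i\le j}\bigl(|D^iw_1|+|D^iw_2|\bigr)&&\text{for }j\le2n+2 .
\end{align*}
In the Leibniz expansion of $D^j[q(w_1-w_2)K]$, use the first bound when $K$ carries at most $n+1$ derivatives.
Otherwise, use the second bound, together with \eqref{sob} for $w_1-w_2$. Counting the decay of $q$, each term gains a
factor $\br x^{-4}$. Hence
\[
\|N(w_1)-N(w_2)\|_+\le C\e\|w_1-w_2\|_- .
\]

Let $\mathcal Tw$ solve $(\d_t^2+a\d_t+\LL)\mathcal Tw=N(w)$ with data $(\psi_0,\psi_1)$. By Lemma \ref{lin} below and
$N(0)=0$, the map $\mathcal T$ is a contraction on a ball $\|w\|_-\le C\delta$ if $\delta$ is small. Its fixed point
gives a classical solution, and \eqref{sob} gives the first estimate. At time $t$, the proof of \eqref{sob} only uses the
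norm over $\R^n\times(t,\infty)$, which tends to zero as $t\to\infty$. This gives the second.
\end{proof}

\begin{lemma}\label{lin}
Let $n\ge11$, $p\ge p_c$ and $a\ge0$. The solution of $(\d_t^2+a\d_t+\LL)w=F$ with data $(\psi_0,\psi_1)$ satisfies
$\|w\|_-\le C(\delta+\|F\|_+)$.
\end{lemma}

\begin{proof}
Apply the energy estimate with weight $\br x^2$ to the spatial and rotational derivatives of $w$, and recover higher time
derivatives from the equation. For $j\le2n+2$, this bounds $\br x^2D^jw$ and $\br x^2D^jw_t$ in $L^2(\R^n\times(0,2))$ by
$C(\delta+\|F\|_+)$. After multiplying $w$ by a cutoff in time, we may thus assume that $w$ and $F$ vanish for $t\le1$.

Since $\LL\ge0$ and $a\ge0$, the norm $\|w(t)\|_{L^2}$ grows at most polynomially. For
$\operatorname{Re}s=\e\in(0,1)$, the Laplace transforms therefore satisfy $(\LL+s(s+a))\hat w=\hat F$, and
$s(s+a)\notin(-\infty,0]$. Rotations commute with $\LL$. Apply a product of rotation fields to $\hat w$ and $\hat F$, and
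call the results $y$ and $\Psi$. We claim that
\begin{equation}\label{ind}
\|\br x^{-2}\d_x^\beta y\|_{L^2}\le C\sum_{|\beta'|\le|\beta|}\br s^{|\beta|-|\beta'|}\|\br x^2\d_x^{\beta'}\Psi\|_{L^2}.
\end{equation}
For $\beta=0$, this is Lemma \ref{res} below. Next, apply $\d_x^\beta$ to $-\Delta y=\Psi+(q-s(s+a))y$, multiply by
$\br x^{-4}\d_x^\beta\bar y$ and integrate by parts. We get
\[
\|\br x^{-2}\nabla\d_x^\beta y\|_{L^2}\le C\|\br x^2\d_x^\beta\Psi\|_{L^2}
+C\br s\sum_{|\beta'|\le|\beta|}\|\br x^{-2}\d_x^{\beta'}y\|_{L^2},
\]
so \eqref{ind} follows by induction. Powers of $s$ correspond to time derivatives. By Plancherel's theorem,
$\|e^{-\e t}\br x^{-2}D^jw\|_{L^2}\le C\|F\|_+$ for $j\le2n+2$, uniformly in $\e$. Now let $\e\to0$.
\end{proof}

For the resolvent estimate, we use the Morawetz multiplier identity of Burq, Planchon, Stalker and Tahvildar-Zadeh
\cite{BPST}. Their theorem requires $\sup r^2q<\nu^2$, which excludes $p=p_c$. To reach that exponent, we use stronger
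weights and keep the remainder in Hardy's inequality.

\begin{lemma}\label{res}
Let $n\ge11$ and $p\ge p_c$. Then, uniformly in $z\in\mathbb C\setminus(-\infty,0]$,
\[
\|\br x^{-2}(\LL+z)^{-1}\Psi\|_{L^2}\le C\|\br x^2\Psi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We first recall why $r^2q$ is strictly increasing; see also \cite{Wang}. The function $\al\phi+r\phi'$ is annihilated by
$\LL$ and is positive at the origin. If it vanished somewhere, then $\LL$ would have Dirichlet eigenvalue zero on a ball,
and a negative one on a larger ball. This contradicts $\LL\ge0$, so $(r^\al\phi)'>0$. By \eqref{facts}, the function
$A(r)=\nu^2-r^2q$ is therefore positive and decreasing.

By density, we may take $\Psi\in\mathcal C_c^\infty$. Then $y=(\LL+z)^{-1}\Psi$ is a Schwartz function, so no boundary
terms arise below. Write $z=\zeta^2$ with $\e=\operatorname{Re}\zeta>0$, and put
\[
Y=r^\nu e^{\zeta r}y,\qquad v=r^{1/2}Y .
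\]
Primes denote $\d_r$, and integrals are taken with respect to $dr\,dS$ on $(0,\infty)\times S^{n-1}$. We have
\[
-v''+2\zeta v'+r^{-2}\bigl(A-\tfrac14-\Delta_S\bigr)v=r^{\nu+1/2}e^{\zeta r}\Psi .
\]
Multiply by $2re^{-2\e r}\bar v'$, take real parts and integrate by parts. With $\varpi=(1+2\e r)e^{-2\e r}$, the left
side becomes
\begin{equation}\label{mor}
\int\varpi\Bigl(|v'|^2+\frac{(A-\frac14)|v|^2+|\nabla_Sv|^2}{r^2}\Bigr)-\int\frac{A'}r\,e^{-2\e r}|v|^2 .
\end{equation}
Note that $|v'|^2-|v|^2/(4r^2)=r|Y'|^2+\frac12(|Y|^2)'$. Since $\varpi'\le0$ and $A'\le0$, the expression \eqref{mor} is
at least
\[
I=\int e^{-2\e r}\Bigl(r|Y'|^2+\frac Ar|Y|^2\Bigr).
\]
Let $J=\int e^{-2\e r}r\br r^{-4}|Y|^2=\|\br x^{-2}y\|_{L^2}^2$. We estimate the right side by the Cauchy--Schwarz
inequality, using $r^2|v'|^2\le2r^3|Y'|^2+\frac12r|Y|^2$. This gives
\begin{equation}\label{IJ}
I\le C\|\br x^2\Psi\|_{L^2}\,(I+J)^{1/2}.
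\end{equation}
On the other hand, $-(e^{-2\e r}\br r^{-2})'\ge2r\br r^{-4}e^{-2\e r}$. Integrating by parts once more,
\[
J\le\int e^{-2\e r}\br r^{-2}|Y||Y'|\le I^{1/2}\Bigl(\int\frac{e^{-2\e r}|Y|^2}{r\br r^4}\Bigr)^{1/2}
\le I^{1/2}\Bigl(\frac I{A(1)}+J\Bigr)^{1/2},
\]
where we split the last integral at $r=1$. Thus $J\le CI$, and \eqref{IJ} gives $J\le C\|\br x^2\Psi\|_{L^2}^2$.
\end{proof}

Some localization of the data is necessary in Theorem \ref{stab}. Indeed, an arbitrarily small multiple of $\phi$ is a
perturbation that blows up, even when $p\ge p_c$. For the heat equation, this is due to Wang \cite{Wang}. Corollary
\ref{transfer} lets us prove it for the wave equation.

\begin{theorem}
Let $p>1$ and $a\in\R$. Let $\phi$ be any positive $\mathcal C^2$ solution of $-\Delta\phi=\phi^p$ that vanishes at
infinity. If $u(0)\ge\beta\phi$ for some $\beta>1$ and $\d_tu(0)\ge0$, then \eqref{pw} has no global solution.
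\end{theorem}

\begin{proof}
Suppose that there is one, and let $U$ be given by Corollary \ref{transfer}. By convexity,
\[
\bigl(\d_\tau-\Delta-p(\beta\phi)^{p-1}\bigr)(U-\beta\phi)\ge(\beta^p-\beta)\phi^p\ge0,
\]
so $U\ge\beta\phi$. Define $U_0=\beta\phi$ and $U_{j+1}(\tau)=\int_0^\tau e^{\theta\Delta}U_j(\tau-\theta)^p\,d\theta$.
Duhamel's formula gives $U\ge U_j$ for all $j$. Moreover,
\[
\int_0^\tau e^{\theta\Delta}\phi^p\,d\theta=\phi-e^{\tau\Delta}\phi\uparrow\phi\qquad\text{as }\tau\to\infty .
\]
By induction and dominated convergence, $0\le U_j\le\beta^{p^j}\phi$ and $U_j(\tau)\to\beta^{p^j}\phi$ pointwise. Since
$j$ is arbitrary, $\br{U(\tau),\rho}\to\infty$. This contradicts Corollary \ref{transfer}.
\end{proof}

\begin{rem}
Theorem \ref{stab} and \cite[Theorem 5.6]{KS} together give a nonlinear dichotomy for \eqref{pw} with $a\ge0$. A positive
radial steady state is asymptotically stable under small, smooth, localized perturbations if $n\ge11$ and $p\ge p_c$. In
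all other cases, it is unstable by blow up under such perturbations. We make no claim of stability in the energy norm.
The same steady states serve as profiles in the type II blow up solutions of Collot \cite{Co}, which concentrate $\phi$
and truncate its tail.
\end{rem}

\end{document}
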